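\documentclass[11pt, reqno]{amsproc}

\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\rmd}{\,{\rm d}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\begin{document}

\title{Optimal rates for the distribution of heat in fibered and nearly fibered magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

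\begin{abstract}
We determine how fast the equilibrium temperature of a strongly magnetized plasma approaches a flux function as the ratio $\ve$ of transverse to parallel diffusivity tends to zero. Under the ergodicity condition of Drivas--Ginsberg--Grayer with exponent $c$, the best exponent for the error in $H^1$ is $\min\{\frac{3c}{4(1+c)},\frac12\}$ in every dimension $d\ge3$, if no regularity of the field is assumed. For smooth fields in dimensions two and three it is $\frac{3}{4(m+1)}$, where $m=\lfloor 1/c\rfloor$. In particular the rate is $\ve^{3/4}$ in the plane and $\ve^{3/8}$ in a sheared torus. We also give a necessary and sufficient condition for convergence. Finally, for an analytic non-integrable perturbation of size $\eta$ of a sheared field, we show that the error is of order $\ve^{3/8}+\eta(\eta+\ve^{1/2})^{-3/4}$, with no relation imposed between $\eta$ and $\ve$.
\end{abstract}

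\maketitle

\section{Introduction}

In a strongly magnetized plasma, heat travels far more easily along the magnetic field $B$ than across it. Write $b=B/|B|$, $\nabla_b=b\cdot\nabla$ and $\nabla_b^\perp=\nabla-b\nabla_b$. In Braginskii's model \cite{Br}, the steady temperature $T_\ve$ between two walls $S_\pm$ held at constant temperatures $T_+\neq T_-$ is the weak solution of
\begin{equation}\label{ADE}
\div(b\nabla_bT_\ve+\ve\nabla_b^\perp T_\ve)=0\quad\text{in }D,\qquad T_\ve=T_\pm\quad\text{on }S_\pm .
\end{equation}
Here $\ve\in(0,\frac12]$ is the ratio of the two diffusivities. For small $\ve$ the isotherms are used to locate magnetic surfaces and to measure their destruction \cite{HB,HHP,PHH}, so one would like to know how closely they follow these surfaces.

We work in the setting of Drivas, Ginsberg and Grayer \cite{DGG}. The domain $D\subset\R^d$ is a bounded shell, and $\psi:\overline D\to I=[\psi_-,\psi_+]$ is a smooth function without critical points. Its level sets $S_\psi$ are tori of dimension $n=d-1$, and $S_\pm=S_{\psi_\pm}$. We use smooth coordinates $(\psi,\theta)\in I\times\T^n$ on $\overline D$, with volume element $\J\rmd\psi\rmd\theta$, and write $\hat u_k(\psi)$ for Fourier coefficients in $\theta$. A Borel field $B$ is \emph{fibered} by $\psi$ if $|B|$ is bounded above and below, $\div B=0$ and $B\cdot\nabla\psi=0$. The expected limit of $T_\ve$ is
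\begin{equation}\label{T0}
T_0=\Theta(\psi),\qquad\text{where}\quad(\Gamma\Theta')'=0,\quad\Theta(\psi_\pm)=T_\pm,\quad\Gamma(\psi)=\int_{S_\psi}|\nabla\psi|\rmd\mathscr H^{n}.
\end{equation}
It does not depend on $B$. We put $F=\Delta T_0$ and $f=\J F$. If $F\equiv0$, that is, if the $S_\psi$ are the equipotentials of the shell, then $T_\ve=T_0$ for every fibered $B$.

The hypothesis of \cite{DGG} quantifies how well the field lines explore the tori. Let $\|u\|_{\dot H^{-\gamma}}^2=\sum_{k\ne0}|k|^{-2\gamma}|\hat u_k|^2$ and $\nabla_B=B\cdot\nabla$, and set
\[
E(\gamma,M)=\big\{\psi\in I:\ \|u\|_{\dot H^{-\gamma}}\le M\|\nabla_Bu\|_{L^2(S_\psi)}\text{ for all }u\in H^1(S_\psi)\big\},\qquad N(\gamma,M)=I\setminus E(\gamma,M).
\]

\begin{defi}\label{erg}
A fibered field satisfies the \emph{ergodicity condition with exponent $c>0$} if there are $\gamma,K>0$ such that $\mu(N(\gamma,M))\le KM^{-c}$ for all $M>0$. Here $\mu$ is Lebesgue measure on $I$.
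\end{defi}

This is slightly weaker than the condition $\mu(N(\gamma,M))=o(M^{-c})$ in \cite{DGG}. It does not depend on the choice of angles, because $\|\cdot\|_{\dot H^{-\gamma}}$ is equivalent to the norm of $H^{-\gamma}$ modulo constants.

The main theorem of \cite{DGG} is that $T_\ve\to T_0$ in $H^1(D)$ under this condition. The energy estimate proved there gives
\begin{equation}\label{old}
\|T_\ve-T_0\|_{H^1(D)}^2\le C\ve^{\frac c{2+c}}.
\end{equation}
In the arXiv version, to which our comparisons refer, the bound is printed without the square. Our first result gives the best exponent for every $c$. Throughout, $C$ denotes a positive constant independent of $\ve$.

\begin{theorem}\label{thm1}
Let $d\ge2$, and let $B$ be fibered by $\psi$ and satisfy the ergodicity condition with exponent $c$. Then
\begin{equation}\label{rate1}
\|T_\ve-T_0\|_{H^1(D)}+\ve^{-1/2}\|\nabla_bT_\ve\|_{L^2(D)}\le C\begin{cases}\ve^{\frac{3c}{4(1+c)}},&c<2,\\ \ve^{1/2}|\log\ve|^{1/2},&c=2,\\ \ve^{1/2},&c>2.\end{cases}
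\end{equation}
Conversely, let $d\ge3$ and $F\not\equiv0$. For each $c>0$ there is a field fibered by $\psi$ and satisfying the condition with exponent $c$ such that $\|T_\ve-T_0\|_{H^1(D)}$ is at least $C^{-1}\ve^{\frac{3c}{4(1+c)}}$ for all small $\ve$ if $c<2$, and at least $C^{-1}\ve^{1/2}|\log\ve|^{-1}$ along a sequence $\ve\to0$ if $c\ge2$.
\end{theorem}

This improves \eqref{old} for every $c$. It also improves the printed bound for $c<2$, and shows that the printed bound cannot follow from the ergodicity condition alone for $c>2$. The proof, in \S\ref{sec1}, starts from the error equation and the splitting $I=E\cup N$ of \cite{DGG}. There are two gains. Each good surface is weighted by its own constant $M$. Each bad surface lies within distance $O(\mu(N))$ of many good ones, so the error cannot be large on it either.

The fields in the converse part are discontinuous across flux surfaces. For smooth fields more is true. Call $B$ \emph{straight} if the angles can be chosen so that
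\begin{equation}\label{straight}
\nabla_B=\J^{-1}L,\qquad L=\omega(\psi)\cdot\pa_\theta ,
\end{equation}
and write $\xi_k(\psi)=k\cdot\omega(\psi)$ for $k\in\Z^n$. Every smooth fibered field in dimension two or three is straight (Lemma \ref{flux}).

\begin{theorem}\label{thm2}
Let $B$ be smooth on $\overline D$ and fibered by $\psi$. Assume that $d\in\{2,3\}$, or more generally that $B$ is straight. If the ergodicity condition holds with exponent $c$, and $m=\lfloor1/c\rfloor$, then
\begin{equation}\label{rate2}
\|T_\ve-T_0\|_{H^1(D)}\le C\ve^{\frac3{4(m+1)}}.
\end{equation}
The reverse inequality holds for all small $\ve$, with another constant, in each of the following cases:
\begin{enumerate}
\item[(i)] $m\ge1$, and for some $k\ne0$ and $\psi_0\in I$ we have $\xi_k(\psi)=O(|\psi-\psi_0|^m)$ and $\hat f_k(\psi_0)\neq0$;
\item[(ii)] $m=0$, and $F$ does not vanish identically on $\pa D$.
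\end{enumerate}
If $d\ge3$ and $F\not\equiv0$, then for every $c\le1$ there is a field satisfying these hypotheses and (i).
\end{theorem}

The exponents are discrete because, for such fields, the ergodicity condition is equivalent to a finite type condition on $\omega$ (Proposition \ref{type}). In two dimensions the rate is set by a layer at the walls.

\begin{cor}\label{cor2d}
Let $d=2$ and let $B$ be smooth and fibered. Then $\|T_\ve-T_0\|_{H^1(D)}\le C\ve^{3/4}$, and this order is attained unless $\Delta T_0=0$ on $\pa D$.
\end{cor}

It is attained, for instance, when $\psi=x^2+2y^2$. So the rate $\ve$ printed in \cite[Corollary 1.1]{DGG} fails even for smooth fields. In three dimensions the rate is set by the rational surfaces.

\begin{cor}\label{cor3d}
Let $d=3$ and let $B$ be smooth and fibered, with $\omega_2\ne0$ and rotational transform $\iota=\omega_1/\omega_2$. If $m\ge1$ and $|\iota'|+\dots+|\iota^{(m)}|>0$ on $I$, then \eqref{rate2} holds. In particular, if $\iota'\neq0$ on $I$, then
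\[
\|T_\ve-T_0\|_{H^1(D)}\le C\ve^{3/8},
\]
and this order is attained as soon as one closed field line has $\oint\Delta T_0\rmd\ell/|B|\ne0$.
\end{cor}

For $\iota'\ne0$, the bound \eqref{old} gives $\ve^{1/6}$ and the printed rate is $\ve^{1/3}$. For smooth fields in dimension $d\ge4$ that are not straight we have only Theorem \ref{thm1}. Its exponent is optimal among smooth fields when $1/c$ is an integer, and we do not know the optimal exponent in that class otherwise.

Convergence without a rate needs no quantitative hypothesis. The limit problem in the next statement is familiar from asymptotic-preserving schemes \cite{DDLNN}; what we add is the criterion for its solution to be $T_0$.

\begin{prop}\label{crit}
For every fibered $B$, the temperature $T_\ve$ converges in $H^1(D)$ to the minimizer $T_*$ of $\int_D|\nabla u|^2$ among all $u\in H^1(D)$ with $\nabla_Bu=0$ and $u=T_\pm$ on $S_\pm$. If $B$ is smooth and its flow is ergodic on a dense set of surfaces $S_\psi$, then $T_*=T_0$. If $B$ is smooth and $d=3$, then $T_*=T_0$ if and only if $\oint\Delta T_0\rmd\ell/|B|=0$ for every field line in the interior of the union of the rational surfaces.
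\end{prop}

We turn to fields that are not fibered. Let $d=3$, denote the angles by $(\theta,\phi)$, and consider as in \cite{PHH,DGG}
\begin{equation}\label{nonint}
B=\nabla\psi\times\nabla\theta+\nabla\phi\times\nabla\chi,\qquad\chi=\chi_0(\psi)+\eta\chi_1(\psi,\theta,\phi),\qquad\iota=\chi_0'.
\end{equation}
The perturbation opens islands of width $\eta^{1/2}$. Formal asymptotics \cite{Fi,PHH} predict that they flatten the temperature once this width exceeds $\ve^{1/4}$. The results of \cite{DGG} stop at that threshold: for $\eta=\ve^a$ with $a\ge\frac12$ they bound the squared error by $C(\ve^{2a-1}+\ve^{1/3})$. We treat both sides of it. Say that a function $g$ has a \emph{resonant harmonic} if $\hat g_k(\psi_0)\ne0$ for some interior $\psi_0$ and some $k\ne0$ with $k_1\iota(\psi_0)+k_2=0$.

\begin{theorem}\label{thm3}
Let $B$ be as in \eqref{nonint}, with $\chi_0,\chi_1$ real analytic near $I\times\T^2$ and $\iota'\ne0$ on $I$. There are $\eta_0,C>0$ such that, for all $0\le\eta\le\eta_0$ and $0<\ve\le\frac12$,
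\begin{equation}\label{rate3}
\|T_\ve-T_0\|_{H^1(D)}+\ve^{-1/2}\|\nabla_bT_\ve\|_{L^2(D)}\le CR,\qquad R:=\ve^{3/8}+\frac{\eta}{(\eta+\ve^{1/2})^{3/4}}.
\end{equation}
If $f$ and $\chi_1$ each have a resonant harmonic, then $\|T_\ve-T_0\|_{H^1(D)}\ge C^{-1}R$ for all small $\ve$ and $\eta$.
\end{theorem}

For $\eta=\ve^a$ we thus have convergence for every $a>0$. The exponent is $a/4$ for $a\le\frac12$, $a-\frac38$ for $\frac12\le a\le\frac34$, and $\frac38$ for $a\ge\frac34$. Analyticity is used only when $\eta>\ve^{1/2}$, where we apply the KAM theorem; smoothness suffices otherwise.

Our last result concerns the effective volume of non-integrability of Paul, Hudson and Helander \cite{PHH}, which is the volume of $\mathcal N=\{|\nabla_bT_\ve|^2\ge\ve|\nabla_b^\perp T_\ve|^2\}$.

\begin{cor}\label{corvol}
In the setting of Theorem \ref{thm3}, $\vol(\mathcal N)\le C\big(\ve^{3/4}+\min\{\eta^{1/2},\eta^2\ve^{-3/4}\}\big)$.
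\end{cor}

The computations in \cite{PHH} indicate that $\vol(\mathcal N)$ scales like $\eta^{1/2}$ as $\ve\to0$. The corollary proves the upper half of this prediction.

\section{Proof of Theorem \ref{thm1}}\label{sec1}

The exponents can be guessed as follows. Near a surface where $\xi_k$ vanishes to order $p$, the $k$th mode of the error should behave like a solution of $-u''+\ve^{-1}|x|^{2p}u=1$. This equation has a layer of width $w=\ve^{1/(2p+2)}$, in which $u$ has size $w^2$ and $H^1$ norm $w^{3/2}$. For $p=1$ this is Fitzpatrick's width $\ve^{1/4}$ \cite{Fi}, and in general $c$ plays the role of $1/p$. The proofs below do not rely on this heuristic.

Write $\|\cdot\|$ for the norm of $L^2(D)$, and put $\rho=T_\ve-T_0\in H^1_0(D)$ and $\lambda=\ve^{-1}-1\in[\frac1{2\ve},\frac1\ve]$. Let
\[
Q(u,v)=\int_D\nabla u\cdot\nabla v+\lambda\nabla_bu\,\nabla_bv,\qquad Q(u)=Q(u,u).
\]
For any $B$, fibered or not, $T_\ve$ minimizes $Q$ among functions with its boundary values; this is the variational principle of \cite{HHP}. Hence
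\begin{equation}\label{weak}
\int_D\nabla\rho\cdot\nabla v+\lambda\int_D\nabla_bT_\ve\nabla_bv=\int_DFv\qquad\text{for all }v\in H^1_0(D).
\end{equation}
When $B$ is fibered, $\nabla_bT_\ve=\nabla_b\rho$ and the left side is $Q(\rho,v)$. For $\zeta\in C_c^\infty(\psi_-,\psi_+)$, the co-area formula and \eqref{T0} give $\int_DF\zeta(\psi)=-\int_I\Gamma\Theta'\zeta'=0$. Therefore $\hat f_0\equiv0$.

\subsection{The upper bound}

\begin{lemma}\label{key}
Assume the ergodicity condition with exponent $c$, and put $G(t)^2=1+\int_1^ts^{1-c}\rmd s$. Then for all $t\ge1$ and $u\in H^1(D)$,
\begin{equation}\label{keyineq}
\Big|\int_DFu\Big|\le C\big(t^{-3c/2}\|\nabla u\|+G(t)\|\nabla_bu\|\big).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $u$ is smooth. We may also assume that $\ell:=Kt^{-c}\le\mu(I)/2$, since smaller values of $t$ only affect the constant. Let $y(\psi)=\|u(\psi,\cdot)\|_{\dot H^{-\gamma}}$. Since $f$ is smooth and $\hat f_0=0$, we have $|\int_DFu|\le C\int_Iy$. Moreover $y$ is Lipschitz and $\|y'\|_{L^2(I)}\le C\|\nabla u\|$.

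Write $E=E(\gamma,t)$ and $N=N(\gamma,t)$. Partition $I$ into intervals $I_j$ with lengths in $[2\ell,4\ell]$. Then $\mu(N\cap I_j)\le\ell\le\mu(E\cap I_j)$, and
\[
\sup_{I_j}y\le\frac1{\mu(E\cap I_j)}\int_{E\cap I_j}y+2\ell^{1/2}\|y'\|_{L^2(I)}.
\]
Multiplying by $\mu(N\cap I_j)$ and summing over $j$, we obtain
\[
\int_Ny\le\int_Ey+2\ell^{3/2}\|y'\|_{L^2(I)}.
\]
For $\psi\in E$, let $M(\psi)\le t$ be the least $M$ with $\psi\in E(\gamma,M)$. Then $y(\psi)\le M(\psi)\|\nabla_Bu\|_{L^2(S_\psi)}$, and
\[
\int_EM(\psi)^2\rmd\psi\le\int_0^t2s\,\mu(N(\gamma,s))\rmd s\le CG(t)^2.
\]
By Cauchy--Schwarz, $\int_Ey\le CG(t)\|\nabla_bu\|$, and \eqref{keyineq} follows.
\end{proof}

\begin{proof}[Proof of \eqref{rate1}]
By \eqref{weak} with $v=\rho$ and Lemma \ref{key},
\[
Q(\rho)=\int_DF\rho\le C\big(t^{-3c/2}+\ve^{1/2}G(t)\big)Q(\rho)^{1/2}.
\]
Take $t=\ve^{-1/(2+2c)}$. If $c<2$, then $G(t)\le Ct^{1-c/2}$, and both terms in the bracket are $O(\ve^{\frac{3c}{4(1+c)}})$. If $c\ge2$, the first term is at most $\ve^{1/2}$, while $G(t)^2=1+\log t$ for $c=2$ and $G$ is bounded for $c>2$. Poincar\'e's inequality completes the proof.
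\end{proof}

\subsection{Optimality}

Any Borel function $\omega:I\to\R^n$ with $|\omega|$ bounded above and below defines a fibered field through \eqref{straight}. For such a field, with $a=1/(\J|B|^2)$,
\begin{equation}\label{aform}
\int_D\nabla_bu\,\nabla_bv=\int_{I\times\T^n}a\,Lu\,Lv\rmd\psi\rmd\theta.
\end{equation}
Parseval's identity also shows that
\begin{equation}\label{dioE}
|\xi_k(\psi)|\ge M^{-1}|k|^{-\gamma}\ \text{ for all }k\ne0\quad\Longrightarrow\quad\psi\in E(\gamma,CM).
\end{equation}

\begin{lemma}\label{lower}
Let $B$ be of the form \eqref{straight} and let $p>\frac12$. Suppose that $\hat f_k(\psi_0)\ne0$, that $|\xi_k(\psi)|\le C|\psi-\psi_0|^p$, and that $\ve^{-1/2}\|\nabla_bT_\ve\|\le C\ve^{\frac3{4(p+1)}}$. Then $\|\nabla\rho\|\ge C^{-1}\ve^{\frac3{4(p+1)}}$ for small $\ve$.
\end{lemma}

\begin{proof}
Let $w=\ve^{1/(2p+2)}$ and $\delta=\kappa w$, with $\kappa\in(0,1)$ to be chosen. Take $\zeta\in C_c^\infty(0,1)$ with integral one (supported instead in $(-1,0)$ if $\psi_0=\psi_+$), and let $v=\zeta((\psi-\psi_0)/\delta)e^{-ik\cdot\theta}$. For small $\ve$,
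\[
\Big|\int_DFv\Big|\ge C^{-1}\delta,\qquad\|\nabla v\|\le C\delta^{-1/2},\qquad\|\nabla_bv\|\le C\delta^{p+1/2}.
\]
By hypothesis $\lambda\|\nabla_bT_\ve\|\le Cw^{1/2-p}$. Thus \eqref{weak} gives $\delta\le C\delta^{-1/2}\|\nabla\rho\|+C\kappa^{p-1/2}\delta$, with $C$ independent of $\kappa$. For small $\kappa$ the last term can be absorbed.
\end{proof}

\begin{lemma}\label{corrector}
Suppose that $\omega$ is smooth and $|\xi_k(\psi)|\ge C^{-1}|k|^{-\tau}$ for all $k\ne0$ and $\psi\in I$. Then there is $T_1\in C^\infty(\overline D)$ with $-L(aLT_1)=f$.
\end{lemma}

\begin{proof}
Each derivative of $1/\xi_k$ grows at most polynomially in $k$. So if $g$ is smooth and $\hat g_0=0$, then $L^{-1}g=\sum_{k\ne0}(i\xi_k)^{-1}\hat g_ke^{ik\cdot\theta}$ is smooth. Let $q=q_0(\psi)-L^{-1}f$, with $q_0$ chosen so that $q/a$ has zero mean in $\theta$. Then take $T_1=L^{-1}(q/a)$.
\end{proof}

\begin{proof}[Proof of the converse part of Theorem \ref{thm1}]
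Since $f\not\equiv0$ and $\hat f_0=0$, we have $\hat f_{k^*}(\psi_0)\ne0$ for some interior $\psi_0$ and some $k^*\ne0$. After a linear change of angles, $k^*$ is a multiple of $(1,0,\dots,0)$. Put $\gamma=n+1$. Fix $\bar\omega\in\R^{n-1}$ and a small $\kappa>0$ such that $|\bar k\cdot\bar\omega|\ge\kappa|\bar k|^{-\gamma}$ for all $\bar k\in\Z^{n-1}\setminus0$.

Let $0<\sigma\le1$. The set of $x$ such that $|k\cdot(x,\bar\omega)|<\kappa\sigma|k|^{-\gamma}$ for some $k$ with $k_1\ne0$ has measure at most $2\kappa\sigma\sum_{k\neq0}|k|^{-\gamma}<\sigma$. So there is $\omega^\sigma=(x,\bar\omega)$ with $x\in[\sigma,2\sigma]$ and
\[
|k\cdot\omega^\sigma|\ge\kappa\sigma|k|^{-\gamma}\qquad\text{for all }k\ne0 .
\]

\emph{The case $c<2$.} For $j\geq0$ and $2^{-j-1}<|\psi-\psi_0|/\mu(I)\le2^{-j}$, let $\omega(\psi)=\omega^\sigma$ with $\sigma=2^{-j/c}$. By \eqref{dioE}, $N(\gamma,M)\subset\{|\psi-\psi_0|\le CM^{-c}\}$, so the ergodicity condition holds with exponent $c$. Also $|\xi_{k^*}|\le C|\psi-\psi_0|^{1/c}$ for $\psi\neq\psi_0$. In view of \eqref{rate1}, Lemma \ref{lower} applies with $p=1/c$.

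\emph{The case $c\ge2$.} Let $T_1^\sigma$ be given by Lemma \ref{corrector} for the constant frequency $\omega^\sigma$, and put
\[
t_\sigma(\psi)=\int_{\T^n}fT_1^\sigma\rmd\theta=\int_{\T^n}a|LT_1^\sigma|^2\rmd\theta .
\]
Testing the equation for $T_1^\sigma$ with $e^{-ik^*\cdot\theta}$ gives $|\hat f_{k^*}(\psi_0)|\le C\sigma\,t_\sigma(\psi_0)^{1/2}$, so $t_\sigma(\psi_0)\to\infty$ as $\sigma\to0$. Fix $\sigma,\sigma'$ and an interval $I_0$ around $\psi_0$ such that $\inf_{I_0}t_{\sigma'}\ge\sup_{I_0}t_\sigma+1$.

For each large $j$, place in $I_0$ exactly $\lfloor2^j/j^2\rfloor$ pairs $(J,J')$ of adjacent intervals of length $2^{-j}$. Since $\sum j^{-2}<\infty$, all these pairs can be taken disjoint. Let $\omega=\omega^{\sigma'}$ on the intervals $J'$, and $\omega=\omega^\sigma$ elsewhere. By \eqref{dioE}, $N(\gamma,M)$ is empty for large $M$, so the ergodicity condition holds with every exponent.

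Take a pair of length $\ell=2^{-j}$ and let $\ve=\ell^2$. Let $X$ be the $H^1$ norm of $\rho$ on $\{\psi\in J\cup J'\}$, and let $y(\psi)=\lambda\int_{\T^n}f\rho\rmd\theta$. Choose $\zeta_J\in C_c^\infty(J)$ with $\zeta_J\ge0$, $\int\zeta_J=1$ and $|\zeta_J'|\le C\ell^{-2}$. By \eqref{weak} with $v=\zeta_JT_1^\sigma$ and \eqref{aform},
\[
\Big|\int_J\zeta_J(y-t_\sigma)\Big|=\Big|\int_D\nabla\rho\cdot\nabla v\Big|\le C\ell^{-3/2}X.
\]
The same holds for $J'$ and $\sigma'$. The oscillation of $y$ on $J\cup J'$ is at most $C\lambda\ell^{1/2}X\le C\ell^{-3/2}X$. Hence $1\le C\ell^{-3/2}X$. Summing $X^2$ over the pairs of length $\ell$ gives $\|\rho\|_{H^1}^2\ge C^{-1}j^{-2}\ve$ for $\ve=4^{-j}$.
\end{proof}

\section{Proof of Theorem \ref{thm2} and Corollaries \ref{cor2d}, \ref{cor3d}: smooth fields}\label{sec2}

In this section $B$ is smooth and of the form \eqref{straight}. We say that $\omega$ has \emph{type $m$} if there are $\kappa,\tau>0$ such that
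\begin{equation}\label{typem}
\max_{0\le l\le m}|\xi_k^{(l)}(\psi)|\ge\kappa|k|^{-\tau}\qquad\text{for all }k\ne0\text{ and }\psi\in I.
\end{equation}
Conditions of this kind, and the measure estimates they imply, are standard in KAM theory with weak non-degeneracy \cite{Ru}. The point here is that the ergodicity condition forces one.

\begin{prop}\label{type}
If the ergodicity condition holds with exponent $c$, then $\omega$ has type $\lfloor1/c\rfloor$. If $\omega$ has type $m$, then the ergodicity condition holds with exponent $1/m$ when $m\ge1$, and with every exponent when $m=0$.
\end{prop}

\begin{proof}
Assume the ergodicity condition and let $m=\lfloor1/c\rfloor$. Taking $u=e^{ik\cdot\theta}$ shows that $|k|^{-\gamma}\le CM|\xi_k|$ on $E(\gamma,M)$. Hence $\mu\{|\xi_k|\le s\}\le C(|k|^\gamma s)^c$ for all $s>0$.

Fix $\psi\in I$ and let $\sigma$ be the left side of \eqref{typem}. Let $r\le\min\{1,\mu(I)/2\}$, and suppose that $\sigma\le r^{m+1}$. By Taylor's formula, $|\xi_k|\le C|k|r^{m+1}$ on a subinterval of $I$ of length $r$ with an endpoint at $\psi$. Therefore
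\[
r\le C|k|^{(\gamma+1)c}\,r^{(m+1)c}.
\]
Since $(m+1)c>1$, this fails for $r=\kappa_1|k|^{-A}$ if $\kappa_1$ is small and $A$ is large, independently of $k$ and $\psi$. So $\sigma>(\kappa_1|k|^{-A})^{m+1}$, which is \eqref{typem}.

Conversely, assume \eqref{typem}. For $m=0$ we apply \eqref{dioE}. For $m\ge1$, divide $I$ into at most $C|k|^{\tau+1}$ intervals, on each of which some $\xi_k^{(l)}$ with $l\le m$ has modulus at least $\frac\kappa2|k|^{-\tau}$. We use the sublevel set estimate \cite{CCW}: if $l\geq1$ and $|g^{(l)}|\ge\sigma$ on an interval, then $\{|g|<s\}$ has measure at most $C_l(s/\sigma)^{1/l}$ there. It gives
\[
\mu\{|\xi_k|<s\}\le C|k|^{\tau+1}(|k|^\tau s)^{1/m}
\]
for $s\le\frac\kappa2|k|^{-\tau}$, and for larger $s$ this bound is trivial. Put $s=M^{-1}|k|^{-\gamma}$ and sum over $k\neq0$. If $\gamma$ is large the sum is at most $CM^{-1/m}$, and \eqref{dioE} finishes the proof.
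\end{proof}

For $0<\delta\le1$ we shall use the cutoff $\zeta_\delta(\psi)=\min\{1,\dist(\psi,\pa I)/\delta\}$. Integrating in $\psi$ from the walls gives
\begin{equation}\label{wall}
\int_{\{\zeta_\delta<1\}}|v|\le C\delta^{3/2}\|\nabla v\|\qquad\text{for }v\in H^1_0(D).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $m\ge1$. By Proposition \ref{type}, the ergodicity condition holds with exponent $1/m$, and then \eqref{rate1} gives \eqref{rate2}. In case (i), Lemma \ref{lower} applies with $p=m$. For the last assertion, take $\psi_0,k^*,\bar\omega$ as in \S\ref{sec1}, and let $\omega(\psi)=((\psi-\psi_0)^m,\bar\omega)$. This has type $m$: use $l=m$ in \eqref{typem} if $k_1\ne0$, and $l=0$ otherwise. So it satisfies the ergodicity condition with exponent $1/m\ge c$, and (i) holds with $k=k^*$.

Now let $m=0$. By Proposition \ref{type}, Lemma \ref{corrector} provides a smooth $T_1$. Let $\delta=\ve^{1/2}$ and $u=\rho-\lambda^{-1}\zeta_\delta T_1\in H^1_0(D)$. Since $L\zeta_\delta=0$, equations \eqref{weak} and \eqref{aform} give
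\[
Q(u)=\int_D(1-\zeta_\delta)Fu-\lambda^{-1}\int_D\nabla(\zeta_\delta T_1)\cdot\nabla u\le C\big(\delta^{3/2}+\ve\delta^{-1/2}\big)\|\nabla u\|,
\]
where we used \eqref{wall}. Thus $\|\nabla u\|\le C\ve^{3/4}$. Since also $\lambda^{-1}\|\nabla(\zeta_\delta T_1)\|\le C\ve^{3/4}$, we obtain \eqref{rate2}.

In case (ii), suppose for example that $F\not\equiv0$ on $S_-$. Let $v=\zeta((\psi-\psi_-)/\delta)F$, where $\zeta\in C_c^\infty(0,1)$ has integral one. Then $\int_DFv\ge C^{-1}\delta$ for small $\ve$, and $\|\nabla v\|\le C\delta^{-1/2}$. The function $\div(b\nabla_bv)$ is bounded uniformly in $\delta$, because $\nabla_b\psi=0$, and it vanishes outside $\{\zeta_\delta<1\}$. Integrating by parts in the second term of \eqref{weak} and using \eqref{wall}, we find $\delta\le C(\delta^{-1/2}+\lambda\delta^{3/2})\|\nabla\rho\|$. Hence $\|\nabla\rho\|\ge C^{-1}\ve^{3/4}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2d}]
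Here $\omega$ is a nonvanishing scalar, so it has type $0$ and Theorem \ref{thm2} applies. For $\psi=x^2+2y^2$ we have $F=\Theta''|\nabla\psi|^2+6\Theta'$ with $\Theta'\ne0$. Since $|\nabla\psi|$ is not constant on any level set, $F$ does not vanish identically on any of them.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3d}]
We have $\xi_k/\omega_2=k_1\iota+k_2$. If $k_1=0$, this has modulus at least one. Otherwise, at each point one of its first $m$ derivatives has modulus at least $C^{-1}$. By Leibniz's rule $\omega$ has type $m$, and Theorem \ref{thm2} applies with $c=1/m$.

Along a field line, $\rmd\ell/|B|=\J\rmd s$, where ${\rm d}\theta/{\rm d}s=\omega$. So on a closed line through $(\psi_0,\theta_0)$,
\begin{equation}\label{loop}
\oint\Delta T_0\,\frac{{\rm d}\ell}{|B|}\quad\text{is a positive multiple of}\quad\sum_{k\ne0,\ \xi_k(\psi_0)=0}\hat f_k(\psi_0)e^{ik\cdot\theta_0}.
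\end{equation}
If this is nonzero, then (i) holds with $m=1$.
\end{proof}

\section{Proof of Proposition \ref{crit}: the limit without ergodicity}

The admissible class is a closed affine subspace of $H^1(D)$ containing $T_0$, so $T_*$ exists and is unique. From $Q(T_\ve)\le Q(T_*)=\|\nabla T_*\|^2$ we see that $\|\nabla T_\ve\|\le\|\nabla T_*\|$ and $\|\nabla_bT_\ve\|\to0$. Every weak limit point of $T_\ve$ is therefore admissible and minimizing, and so equals $T_*$. The bound on the norms makes the convergence strong. By the Euler--Lagrange equation, $T_*=T_0$ if and only if
\begin{equation}\label{orth}
\int_DFu=0\qquad\text{for all }u\in H^1_0(D)\text{ with }\nabla_Bu=0.
\end{equation}

Let $B$ be smooth and let $u$ be as in \eqref{orth}. The map $\psi\mapsto u(\psi,\cdot)\in L^2(\T^n)$ is continuous. For $\varphi\in C^\infty(\T^n)$, the identity $\int_{\T^n}u\,\nabla_B\varphi\,\J\rmd\theta=0$ holds for almost every $\psi$, and hence for every $\psi$. Thus $u$ is constant on each surface on which the flow is ergodic for $\J\rmd\theta$. If these surfaces are dense, then $u$ is a function of $\psi$, and \eqref{orth} follows from $\hat f_0=0$.

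If $d=3$, then $B$ is straight, and $\nabla_Bu=0$ means that $\xi_k\hat u_k=0$ for all $k$. The continuous function $\hat u_k$ must then vanish off the interior $U_k$ of $\{\xi_k=0\}$, and it can be any test function on $U_k$. So \eqref{orth} holds if and only if $\hat f_k=0$ on $U_k$ for each $k\ne0$. On an interval of rational surfaces the direction of $\omega$ is constant, by continuity. By \eqref{loop}, the condition we have found is therefore the stated one. \qed

\section{Proof of Theorem \ref{thm3} and Corollary \ref{corvol}: the non-integrable case}\label{sec3}

Constants in this section are independent of both $\ve$ and $\eta$. Write $z=(\theta,\phi)$ and $\xi_k=k_1\iota+k_2$. For the field \eqref{nonint},
\[
\nabla_B=\pm\J^{-1}(L+\eta Z),\qquad L=\pa_\phi+\iota\pa_\theta,\qquad Z=\pa_\psi\chi_1\,\pa_\theta-\pa_\theta\chi_1\,\pa_\psi .
\]
We put $g=ZT_0=-\Theta'\pa_\theta\chi_1$ and $w=(\eta+\ve^{1/2})^{1/2}$, so that $R=\ve^{3/8}+\eta w^{-3/2}$. We take $\eta_0$ small enough that $w\le1$. Let
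\[
\D(u)=\|\nabla(u-T_0)\|^2+\lambda\|\nabla_bu\|^2.
\]
The bound \eqref{rate3} amounts to $\D(T_\ve)\le CR^2$. We first reduce it to finding one good competitor.

\begin{lemma}\label{compare}
If $W\in T_0+H^1_0(D)$, then $\D(T_\ve)\le C(\D(W)+R^2)$.
\end{lemma}

\begin{proof}
For $u\in T_0+H^1_0(D)$ we have $Q(u)=\|\nabla T_0\|^2+\D(u)-2\int_DF(u-T_0)$. So, with $v=T_\ve-W$, minimality gives $\D(T_\ve)\le\D(W)+2\int_DFv$. The unperturbed field has type $1$, and Lemma \ref{key} applies to it with $c=1$ and $t=1/w$. Since $\|Lv\|\le C(\|\nabla_bv\|+\eta\|\nabla v\|)\le Cw^2Q(v)^{1/2}$, we get
\[
\Big|\int_DFv\Big|\le C\big(w^{3/2}\|\nabla v\|+w^{-1/2}\|Lv\|\big)\le Cw^{3/2}\big(\D(T_\ve)^{1/2}+\D(W)^{1/2}\big).
\]
Finally $w^{3/2}=(\eta+\ve^{1/2})w^{-1/2}\le R$, and Young's inequality gives the claim.
\end{proof}

It remains to find $W$ with $\D(W)\le C\eta^2w^{-3}$.

\subsection{Thin islands: $\eta\le\ve^{1/2}$}

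We solve $Lh=g$ approximately by setting
\[
h=\zeta_w(\psi)\sum_{k_1\ne0}\frac{-i\xi_k}{\xi_k^2+w^2}\,\hat g_k\,e^{ik\cdot z}\ \in H^1_0(D).
\]
Note that $\hat g_k=0$ when $k_1=0$. When $k_1\ne0$ we have $C^{-1}\le|\xi_k'|\le C|k|$, and so $\int_I(\xi_k^2+w^2)^{-2}\rmd\psi\le Cw^{-3}$. The function $x/(x^2+w^2)$ is bounded by $1/w$, and its derivative is bounded by $1/(x^2+w^2)$. Also $\zeta_w=1$ off a set of measure $2w$, and $|\zeta_w'|\le1/w$. By Parseval's identity and the rapid decay of $\hat g_k$ and $\hat g_k'$,
\[
\|\nabla h\|^2\le Cw^{-3},\qquad\|g-Lh\|^2\le Cw.
\]
Let $W=T_0-\eta h$. Then $(L+\eta Z)W=\eta(g-Lh)-\eta^2Zh$. Since $\ve^{-1}\le4w^{-4}$ and $\eta^2\le\ve$ in the present range,
\[
\D(W)\le C\eta^2w^{-3}+C\ve^{-1}(\eta^2w+\eta^4w^{-3})\le C\eta^2w^{-3}.
\]

\subsection{Wide islands: $\eta>\ve^{1/2}$}

Now $\eta^2w^{-3}$ is comparable to $\eta^{1/2}$, and $\ve$ may be arbitrarily small. We therefore need an exact first integral.

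\begin{prop}\label{integral}
For $0<\eta\le\eta_0$ there is a Lipschitz function $W\in T_0+H^1_0(D)$ with $\nabla_BW=0$ and $\|\nabla(W-T_0)\|^2\le C\eta^{1/2}$.
\end{prop}

The function $W$ is a staircase that rises only on KAM tori. That these tori carry first integrals is classical \cite{Po82}. To reach the exponent $\frac12$ we use each torus with its own Diophantine constant.

We quote \cite[Theorem A]{Po}, for two degrees of freedom and Diophantine exponent $2$. Fix a rectangle $\Omega\subset\R^2$ and $s\in(0,1]$. For $0<\alpha\le1$, let $\Omega_\alpha$ be the set of $\omega\in\Omega$ with $\dist(\omega,\pa\Omega)\ge\alpha$ and $|k\cdot\omega|\ge\alpha(|k_1|+|k_2|)^{-2}$ for all $k\ne0$. Let
\[
H=e(\omega)+\omega\cdot y+P(y,z;\omega),
\]
where $P$ is real analytic and $|P|\le P_0$ on the complex domain $|y|<r\le1$, $|\mathrm{Im}\,z|<s$, $\dist(\omega,\Omega)<s$. There is $C=C(s)$ such that the following holds if $CP_0\le\alpha r$. There is a Lipschitz map $\varphi:\Omega_\alpha\to\Omega$, and for each $\omega\in\Omega_\alpha$ there is a real analytic embedding $\vartheta\mapsto(y,z)=(Y(\vartheta),\vartheta+X(\vartheta))$ of $\T^2$ that carries the flow $\dot\vartheta=\omega$ to the Hamiltonian flow of $H(\cdot,\cdot\,;\varphi(\omega))$. Moreover, on $|\mathrm{Im}\,\vartheta|<s/2$,
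\begin{equation}\label{KAM}
\frac{|Y|+\alpha\Lip Y}{r}+|X|+\alpha\Lip X\le\frac{CP_0}{\alpha r},\qquad|\varphi-\mathrm{id}|+\alpha\Lip(\varphi-\mathrm{id})\le\frac{CP_0}r,
\end{equation}
where the Lipschitz constants are with respect to $\omega$.

We take $\Omega=\operatorname{int}\iota(I)\times(0,2)$ and $A_\alpha=\{\sigma\in I:(\iota(\sigma),1)\in\Omega_\alpha\}$. These sets are closed and decrease with $\alpha$. Since $\iota'\ne0$ and $\sum_{k_1\ne0}|k_1|^{-1}|k|^{-2}<\infty$, we have $\mu(I\setminus A_\alpha)\le C\alpha$.

\begin{lemma}\label{tori}
There is $C_0\geq1$ such that, if $C_0\eta^{1/2}\le\alpha\le1$, then for each $\sigma\in A_\alpha$ the field $B$ has an invariant torus $\{\psi=\Lambda_\sigma(z)\}\subset D$ on which all field lines have rotation number $\iota(\sigma)$. Moreover,
\begin{equation}\label{graph}
|\Lambda_\sigma-\sigma|+|\nabla_z\Lambda_\sigma|\le C\eta/\alpha,\qquad\Lip_\sigma(\Lambda_\sigma-\sigma)\le C\eta/\alpha^2\le\tfrac12 .
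\end{equation}
\end{lemma}

\begin{proof}
Apply the quoted theorem to $H=\omega_2y_2+\chi(\iota^{-1}(\omega_1)+y_1,z)$, with $s$ small and fixed and $r=\eta^{1/2}$. By Taylor's formula we may take $P_0=C\eta$, so the smallness condition holds if $C_0$ is large. Let $\omega=(\iota(\sigma),1)$, $q(\sigma)=\iota^{-1}(\varphi_1(\omega))$ and $\beta=\eta^{1/2}/\alpha\le1/C_0$. Taking Lipschitz constants in $\sigma$, we obtain from \eqref{KAM}
\[
|Y|\le C\eta/\alpha,\quad\Lip Y\le C\beta^2,\quad|X|\le C\beta,\quad\Lip X\le C\beta/\alpha,\quad\Lip q\le C.
\]
By Cauchy's estimate, $\nabla_\vartheta Y$ and $\nabla_\vartheta X$ obey the same bounds as $Y$ and $X$ for real $\vartheta$.

On the torus $\dot\phi=\varphi_2(\omega)$, and averaging in $\vartheta$ gives $\varphi_2(\omega)=1$. With $\psi=q+y_1$, Hamilton's equations include $\dot\psi=-\pa_\theta\chi$, $\dot\theta=\pa_\psi\chi$, $\dot\phi=1$, which are the equations of the field lines. Averaging the equation for $\dot\theta$ gives
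\[
\iota(\sigma)-\iota(q)=\frac1{4\pi^2}\int_{\T^2}\Big(\iota(q+Y_1)-\iota(q)+\eta\,\pa_\psi\chi_1(q+Y_1,\vartheta+X)\Big)\rmd\vartheta.
\]
The right side is $O(\eta/\alpha)$, and its Lipschitz constant is at most $C(\beta^2+\eta/\alpha+\eta\beta/\alpha)\le C\beta^2$. Hence $|q-\sigma|\le C\eta/\alpha$ and $\Lip(q-\sigma)\le C\beta^2$.

For large $C_0$ we have $|\nabla_\vartheta X|\le\frac12$, so the torus is the graph of $\Lambda_\sigma=q+Y_1\circ(\mathrm{id}+X)^{-1}$. The inverse map has Lipschitz constant at most $C\beta/\alpha$ in $\sigma$, and $(\eta/\alpha)(\beta/\alpha)=\beta^3$. This gives \eqref{graph}. The torus lies in $D$ because $\dist(\sigma,\pa I)\ge\alpha/C$ and $\eta/\alpha\le\alpha/C_0^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{integral}]
Let $\alpha_j=2^jC_0\eta^{1/2}$ for $0\le j\le j_*$, where $j_*$ is the last index with $\alpha_j\le1$. Put $V_j=A_{\alpha_j}\setminus A_{\alpha_{j+1}}$ for $j<j_*$, and $V_{j_*}=A_{\alpha_{j_*}}$. We discard any $V_j$ that is empty. These sets are disjoint, their union is $V=A_{\alpha_0}$, and
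\begin{equation}\label{Vj}
\mu(V_j)\le C2^j\eta^{1/2},\qquad\mu(I\setminus V)\le C\eta^{1/2}.
\end{equation}

Let $\Lambda^j_\sigma$ be the family given by Lemma \ref{tori} for $\alpha=\alpha_j$. Extend $\Lambda_\sigma^j(z)-\sigma$ to all $\sigma\in\R$, affinely on the bounded gaps of $A_{\alpha_j}$ and as a constant in $\sigma$ on the unbounded ones. This preserves \eqref{graph}. Thus $(\sigma,z)\mapsto(\Lambda^j_\sigma(z),z)$ is bi-Lipschitz, and its inverse $(\Psi_j(\psi,z),z)$ satisfies
\begin{equation}\label{Psi}
|\Psi_j-\psi|+|\nabla(\Psi_j-\psi)|\le C4^{-j}\qquad\text{almost everywhere.}
\end{equation}

The set $\Sigma_j=\{\Psi_j\in V_j\}\subset D$ is a union of invariant tori. Tori with different rotation numbers cannot meet, so the $\Sigma_j$ are disjoint. By \eqref{graph}, each slice of $\Sigma_j$ at fixed $z$ has length $(1+O(4^{-j}))\mu(V_j)$. Hence, by \eqref{Vj},
\[
\vol\Big(D\setminus\bigcup_j\Sigma_j\Big)\le C\mu(I\setminus V)+C\sum_j4^{-j}\mu(V_j)\le C\eta^{1/2}.
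\]

Now define
\[
U(\psi,z)=\sum_j\int_{V_j}\Theta'(\sigma)\,\mathbf 1_{\{\Lambda_\sigma^j(z)<\psi\}}\rmd\sigma .
\]
Field lines do not cross invariant tori, so $U$ is constant along them. The $j$th term is a Lipschitz function of $\Psi_j$, with gradient $\mathbf 1_{\Sigma_j}\Theta'(\Psi_j)\nabla\Psi_j$ almost everywhere. So $\nabla_BU=0$, and by \eqref{Psi},
\[
\|\nabla(U-T_0)\|^2\le C\vol\Big(D\setminus\bigcup_j\Sigma_j\Big)+C\sum_j16^{-j}\mu(V_j)\le C\eta^{1/2}.
\]
Finally, $U=0$ on $S_-$, while on $S_+$ it equals the constant $U_+=\int_V\Theta'=T_+-T_-+O(\eta^{1/2})$. The function $W=T_-+(T_+-T_-)U/U_+$ has the required properties.
\end{proof}

Together with Lemma \ref{compare}, these two constructions prove \eqref{rate3}.

\subsection{The lower bound}

Suppose first that $\eta\le\ve^{3/4}$, so that $R\le2\ve^{3/8}$. We repeat the proof of Lemma \ref{lower} with $p=1$ and a resonant harmonic of $f$. The only change is that now $\|\nabla_bv\|\le C(\delta^{3/2}+\eta\delta^{-1/2})$, where $\delta=\kappa\ve^{1/4}$. For small $\ve$ we have $\eta\le\delta^2$, so the extra term is harmless. Thus $\|\nabla\rho\|\ge C^{-1}\ve^{3/8}$.

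Suppose next that $\eta\ge\ve^{3/4}$. Then $R\le C\eta w^{-3/2}$, and \eqref{rate3} gives $\|\nabla_bT_\ve\|\le C\eta w^{1/2}$. A resonant harmonic of $\chi_1$ provides $k$ and an interior $\psi_0$ with $k_1\neq0$, $\xi_k(\psi_0)=0$ and $\hat g_k(\psi_0)\ne0$. Let $\zeta\in C_c^\infty(-1,1)$ be even with integral one, so that $\tilde\zeta(t)=\int_{-1}^ts\zeta(s)\rmd s$ has compact support. For $\delta=Aw$, with $A\ge1$ to be chosen, put
\[
v=\xi_k'\,\zeta(\xi_k/\delta)\,e^{-ik\cdot z},\qquad\text{so that}\qquad Lv=-i\,\pa_\psi\big(\delta^2\tilde\zeta(\xi_k/\delta)\,e^{-ik\cdot z}\big).
\]
Multiply the identity $(L+\eta Z)T_\ve=\eta g+L\rho+\eta Z\rho$ by $v$ and integrate against ${\rm d}\psi\rmd z$. For small $\delta$ we have $|\int gv|\ge C^{-1}\delta$ and $\|v\|\le C\delta^{1/2}$. Two integrations by parts give $|\int vL\rho|\le C\delta^{5/2}\|\nabla\rho\|$. Since $\eta\le\delta^2$, it follows that
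\[
\eta\,\delta^{1/2}\le C\|\nabla_bT_\ve\|+C\delta^2\|\nabla\rho\|\le C\eta w^{1/2}+C\delta^2\|\nabla\rho\|,
\]
with $C$ independent of $A$. Fix $A$ large enough to absorb the first term on the right. For small $\ve$ and $\eta$ we obtain $\|\nabla\rho\|\ge C^{-1}\eta w^{-3/2}$. This completes the proof of Theorem \ref{thm3}. \qed

\subsection{Proof of Corollary \ref{corvol}}

On $\mathcal N$ we have $|\nabla T_\ve|^2\le2\ve^{-1}|\nabla_bT_\ve|^2$. Since $|\nabla T_0|$ is bounded below,
\[
\vol(\mathcal N)\le C\int_{\mathcal N}|\nabla T_0|^2\le C\big(\|\nabla\rho\|^2+\ve^{-1}\|\nabla_bT_\ve\|^2\big)\le CR^2.
\]
It remains to note that $\eta w^{-3/2}\le\min\{\eta^{1/4},\eta\ve^{-3/8}\}$. \qed

\appendix

\section{Straight field line coordinates}

Flux coordinates are classical; see \cite{PDP} for a modern treatment. We include a proof because we need them to be smooth on the whole shell.

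\begin{lemma}\label{flux}
If $d\in\{2,3\}$, every smooth fibered field is straight, with $\omega$ smooth.
\end{lemma}

\begin{proof}
If $d=2$, then $\nabla_B=B^1\pa_\theta$, and $\div B=0$ says that $\J B^1$ depends only on $\psi$.

Let $d=3$ and $\nabla_B=B^1\pa_{\theta_1}+B^2\pa_{\theta_2}$. On each torus the form $\alpha_\psi=\J(B^1{\rm d}\theta_2-B^2{\rm d}\theta_1)$, which is the contraction of $\J\rmd\theta_1\wedge{\rm d}\theta_2$ with $B$, is closed. By Sternberg's theorem \cite{St}, a smooth nonvanishing field on $\T^2$ with a smooth positive invariant density is, in suitable coordinates, a positive multiple of a constant field. Hence each torus carries a closed form $\beta$ with $\beta(B)>0$. This inequality persists for nearby $\psi$ and under convex combinations. A partition of unity in $\psi$ therefore gives a smooth family of closed forms $\beta_\psi$ with $\beta_\psi(B)>0$.

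The form $\beta_\psi\wedge\alpha_\psi$ vanishes nowhere and so has nonzero integral. Thus the classes of $\alpha_\psi$ and $\beta_\psi$ form a basis of the first cohomology group. For $i=1,2$, the linear combination of $\alpha_\psi$ and $\beta_\psi$ cohomologous to ${\rm d}\theta_i$ equals ${\rm d}(\theta_i+h_i)$, with $h_i$ smooth on $I\times\T^2$. The map $\theta\mapsto\theta+h(\psi,\theta)$ is a local diffeomorphism of $\T^2$ homotopic to the identity, and hence a diffeomorphism. In the new angles $\alpha_\psi$ has coefficients depending only on $\psi$, which is \eqref{straight}.
\end{proof}

\end{document}
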